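\documentclass[prl,amsmath,amssymb,aps,twocolumn]{revtex4}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\bigO}{\mathcal{O}}

\begin{document}

\title{A pore-scale law for dispersive transport across sharp interfaces between porous materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solute has been observed to cross a composite porous column faster from the fine to the coarse side than in the opposite direction, and this has been attributed to a rectification of the flux at the interface. We derive the interface law from the pore-scale advection-diffusion equation, for non-periodic pore geometries and any P\'eclet number. In creeping flow, the interface acts on a passive solute as a linear filter that is the same in both directions. Any asymmetry between the breakthrough curves factors into contributions from the two ends of the column. The error is exponentially small in the ratio of the layer length to an explicit mixing length, uniformly in frequency and in the structure of the interface. This length is sharp at high P\'eclet number. For plug injection we obtain a delay with the observed sign and velocity trend, and no adjustable parameter. The interface law extends to transport with memory.
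\end{abstract}
\maketitle

Berkowitz et al.~\cite{berkowitz} found that a tracer pulse sent through adjacent fine (F) and coarse (C) porous segments arrives earlier when it meets the fine segment first, and that the difference fades as the flow rate grows. Cortis and Zoia~\cite{cortis} reproduced both features by skewing the jumps of a random walk near the interface. This adds to the Fickian flux a rectified term $v'(x)c$, whose amplitude is a free parameter. Here we replace that postulate by a law derived from the pore-scale equations, with a controlled error, and we determine where an asymmetry can originate.

Most theories of this problem start from a one-dimensional equation. In the Fickian model, effluent curves can be approximated by convolving the responses of the layers~\cite{leij}. Appuhamillage et al.~\cite{app1,app2} showed that the same model gives direction-dependent resident concentrations and first-passage times, and related them to the skewness of the underlying diffusion at the interface (see~\cite{ramirez} for a review). Skew interface conditions have also been obtained by periodic homogenization, in the absence of a mean flow~\cite{hairer}. Pore-scale simulations show differences that depend on the injection and observation planes~\cite{adler}, and imaging experiments point to the edges of the flow cell~\cite{villarreal}. To our knowledge, the effect of the interface has not been separated from that of the apparatus at the pore scale.

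Consider a column with axis $x$ and pore space $\Omega$. We take $\Omega$, and all its truncations used below, to be bounded connected Lipschitz domains. A steady incompressible velocity field $u$, continuous up to the boundary, carries a discharge $Q>0$. Its outward normal component $u_n=u_n^+-u_n^-$ vanishes on the solid, and the rest of the boundary consists of ports. The solute is passive and has molecular diffusivity $D>0$. We impose the Danckwerts conditions~\cite{danckwerts}: the total solute flux is prescribed where fluid enters, and the diffusive flux vanishes elsewhere. After a Laplace transform in time, the concentration $c$ due to an impulsive source $p$ satisfies $B(c,\phi)=p(\phi)$ for all $\phi\in H^1(\Omega)$, where
\begin{align}
B(c,\phi)={}&\int_\Omega\Big[sc\phi+D\nabla c\cdot\nabla\phi
+\frac{u}{2}\cdot(\phi\nabla c-c\nabla\phi)\Big]\nonumber\\
&+\frac12\int_{\partial\Omega}|u_n|\,c\phi .\label{eq:B}
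\end{align}
The dissipation $E(c)=\re B(c,\bar c)$ equals
\begin{equation}\label{eq:E}
E(c)=\int_\Omega\big(D|\nabla c|^2+|c|^2\,\re s\big)+\frac12\int_{\partial\Omega}|u_n||c|^2 .
\end{equation}
For $\re s\ge0$ it controls the squared $H^1$ norm, so $c$ exists and is unique by the Lax-Milgram lemma. The breakthrough curve (BTC) read by a detector $q$ has the Laplace transform $T(s)=Q\,q(c)$.

The injector $p$ and the detector $q$ are non-negative measures, so the BTC is non-negative by the maximum principle. Each device lies in an end piece of the column. We assume that $Q|p(\phi)|^2$ and $Q|q(\phi)|^2$ are at most a constant $b$ times the dissipation of $\phi$, at $s=0$, in the corresponding piece and its ports. Any bounded density in the volume or on a port qualifies, if the piece is connected and has a port. The {\em ideal} feed and collector are $p=u_n^-/Q$ on the inlet and $q=u_n^+/Q$ on the outlet. A column may also be cut at a cross-section, which then becomes a port carrying the ideal device. We denote such an end by $\circ$; for it, $b=2Q^{-1}\int|u_n|$ suffices.

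Changing $u$ into $-u$ exchanges the arguments of $B$. If $\phi$ is the concentration due to the source $q$ in the reversed flow, then $q(c)=B(c,\phi)=p(\phi)$, so that
\begin{equation}\label{eq:rec}
T[u;p,q]=T[-u;q,p].
\end{equation}
This is the known flow-reversal reciprocity~\cite{brenner67,flekkoy,cornaton}. Stokes flow reverses with the pumping, and reversal exchanges the two ideal devices. Hence the F$\to$C and C$\to$F curves of a column with ideal ports coincide. Moreover, a constant unit feed leads to $c\equiv1$, which is a steady state of the rectified model only if $v'=0$. Real injectors and detectors, however, are not exchanged by reversal. Equation~\eqref{eq:rec} then leaves open whether the interface shapes the asymmetry. We now show that it does not, once the layers are long enough.

Call {\em buffer} a portion $M$ of the column, without ports, that separates an upstream piece $P$ from a downstream piece $R$. Each piece comes with its geometry, velocity field and device. Let $M$ have length $\ell=Nh$, and divide it into slabs $S_1,\dots,S_N$ of thickness $h$. We assume the following on each slab:
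$(i)$ a function with zero mean obeys the Poincar\'e inequality $\|f\|\le\lambda\|\nabla f\|$ in $L^2$;
$(ii)$ $|u_x|\le U$;
$(iii)$ the mean of $u_x$, which is $v_k=Qh/|S_k|$, is at least $v_0>0$, and its standard deviation is at most $\sigma$.
No periodicity or separation of scales is required. Define the mixing length
\begin{equation}\label{eq:xi}
\xi=2h+2\lambda+\frac{U\lambda^2}{D}+\frac{(\sigma\lambda+D)^2}{v_0D}.
\end{equation}
Below, $\lesssim$ and $\bigO$ hide constants that depend only on $h,\lambda,U,v_0,\sigma,D,Q$ and $b$, unless stated otherwise. They do not depend on $s$, on $\ell$, or on the size and shape of the pieces.

Our central result is an exchange relation. {\em Let $P,P'$ be upstream pieces and $R,R'$ downstream pieces that fit the same buffer $M$, with the same flow in $M$. Then, for all $\re s\ge0$,}
\begin{align}
\big|T(PMR)\,&T(P'MR')\nonumber\\
&-T(PMR')\,T(P'MR)\big|\lesssim e^{-\ell/\xi}.\label{eq:ex}
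\end{align}
The proof uses the balance of $|c|^2$, as in energy proofs of Saint-Venant's principle~\cite{toupin}. A single solution need not decay along the buffer, since solute is carried through it. We therefore apply the argument to the area spanned by two solutions.

We begin with one slab. Let $m$ be the mean of a function $c$ on $S_k$, let $d_k=D\int_{S_k}|\nabla c|^2$, and set
\begin{equation*}
\Pi_k=\frac1h\int_{S_k}\Big(\frac{u_x}{2}|c|^2-D\,\re\bar c\,\partial_xc\Big).
\end{equation*}
Writing $c=m+f$ and using $\int_{S_k}f=0$, we have
\begin{align*}
h\Pi_k={}&\frac{Qh}{2}|m|^2+\re\bar m\int_{S_k}\big[(u_x-v_k)f-D\partial_xf\big]\\
&+\int_{S_k}\Big(\frac{u_x}{2}|f|^2-D\,\re\bar f\,\partial_xf\Big).
\end{align*}
The Cauchy-Schwarz and Poincar\'e inequalities give
\begin{equation*}
\big|\Pi_k-\tfrac12Q|m|^2\big|\le K_1d_k+|m|\,(2QK_2d_k)^{1/2},
\end{equation*}
where $hK_1=\lambda+U\lambda^2/2D$ and $hK_2=(\sigma\lambda+D)^2/2v_0D$. Put $K=K_1+K_2$. Setting $m=0$, or maximizing over $|m|$, we find
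\begin{subequations}
\begin{align}
\Pi_k&\le Kd_k\quad\text{if }m=0,\label{eq:a}\\
-\Pi_k&\le Kd_k\quad\text{for any }m.\label{eq:b}
\end{align}
Young's inequality also gives $Q|m|^2\le4\Pi_k+8Kd_k$, so
\begin{equation}\label{eq:c}
\|c\|^2_{H^1(S_k)}\lesssim\max(\Pi_k,0)+d_k .
\end{equation}
\end{subequations}
Since $\xi=2h(1+K)$, the ratio $\theta=K/(1+K)$ satisfies $\theta\le e^{-2h/\xi}$.

Let $\eta_k(x)$ vanish upstream of $S_k$, equal one downstream, and be linear in between. Write $E_\eta$ for \eqref{eq:E} with the weight $\eta$ inserted in both integrals. Substitution in \eqref{eq:B} gives
\begin{subequations}
\begin{align}
\re B(c,\eta_k\bar c)&=E_{\eta_k}(c)-\Pi_k,\label{eq:down}\\
\re B(c,(1-\eta_k)\bar c)&=E_{1-\eta_k}(c)+\Pi_k,\label{eq:up}\\
B(\eta_kc,\phi)-B(c,\eta_k\phi)&=J_k(c,\phi),\label{eq:J}
\end{align}
\end{subequations}
where
\begin{equation*}
J_k(c,\phi)=\frac1h\int_{S_k}\big(u_xc\phi+Dc\,\partial_x\phi-D\phi\,\partial_xc\big).
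\end{equation*}

Let $c$ and $c_P$ be the concentrations due to $p$ in $PMR$ and in the cut column $PM\circ$. Let $\phi_R$ be the concentration due to $q$ in $\circ MR$ with the flow reversed. From $E(c)\le|p(\bar c)|\le(bE(c)/Q)^{1/2}$ we get $E(c)\le b/Q$, and hence $|T|\le b$. The source lies upstream of $S_k$, so \eqref{eq:down} gives $\Pi_k=E_{\eta_k}(c)\le b/Q$. By \eqref{eq:c}, $\|c\|_{H^1(S_k)}\lesssim1$. The same bounds hold for $c_P$ and, after reflecting $x$, for $\phi_R$.

Since $B(\eta_kc,\phi_R)=q(c)$ and $B(c,\eta_k\phi_R)=0$, Eq.~\eqref{eq:J} yields $q(c)=J_k(c,\phi_R)$. Using $\eta_j-\eta_k$ in place of $\eta_k$ shows that $J_k(c_P,\phi_R)$ is independent of $k$.

The reflected field $r=c-c_P$ solves the homogeneous problem in $PM$ for test functions that vanish at the downstream end. Let $e_k$ be its dissipation in $P\cup S_1\cup\dots\cup S_k$. Equations~\eqref{eq:up} and \eqref{eq:b} give
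\begin{equation*}
e_{k-1}\le E_{1-\eta_k}(r)=-\Pi_k(r)\le K(e_k-e_{k-1}).
\end{equation*}
Thus $e_{k-1}\le\theta e_k$, and $e_1\le\theta^{N-1}e_N\le4\theta^{N-1}b/Q$. As $\Pi_1(r)\le0$, Eq.~\eqref{eq:c} gives $\|r\|_{H^1(S_1)}\lesssim e^{-\ell/\xi}$. Evaluating $J_1(c_P+r,\phi_R)$, we obtain
\begin{equation}\label{eq:pair}
T(PMR)=QJ_N(c_P,\phi_R)+\bigO(e^{-\ell/\xi}).
\end{equation}

For $z\in\mathbb{C}^2$, define $c_z=z_1c_P+z_2c_{P'}$ on $M$. Let $G_k(z)$ be the dissipation of $c_z$ in $S_k\cup\dots\cup S_N$ and on the downstream cut. These are Hermitian forms on $\mathbb{C}^2$, with $0\le G_{k+1}\le G_k$ and $\det G_1\le(b/Q)^2$. Zero mean on $S_k$ is a single linear condition, so some $z\ne0$ satisfies it. For that $z$, Eqs.~\eqref{eq:down} and \eqref{eq:a} give
\begin{equation*}
G_{k+1}(z)\le\Pi_k(c_z)\le K\big[G_k(z)-G_{k+1}(z)\big].
\end{equation*}
If $G_k$ is definite, the two eigenvalues of $G_{k+1}$ relative to $G_k$ therefore lie in $[0,1]$, and the smaller is at most $\theta$. Otherwise both determinants vanish. In either case $\det G_{k+1}\le\theta\det G_k$, so $\det G_N\lesssim e^{-2\ell/\xi}$.

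On the last slab, $\Pi_N(c_z)$ and $d_N(c_z)$ are at most $G_N(z)$ for every $z$. Equation~\eqref{eq:c} then gives
\begin{equation*}
|J_N(c_z,\phi_R)|^2+|J_N(c_z,\phi_{R'})|^2\lesssim G_N(z).
\end{equation*}
The left side is $|\mathsf{J}z|^2$, where $\mathsf{J}$ is the $2\times2$ matrix of the four pairings. Hence $|\det\mathsf{J}|^2\lesssim\det G_N$. The entries of $\mathsf{J}$ are bounded, so \eqref{eq:pair} completes the proof of \eqref{eq:ex}.

The length $\xi$ is sharp at high P\'eclet number. Take uniform flow $U$ in a plane channel of width $\pi\lambda\ge h$, at $s=0$. Let $P'$ and $R'$ be ideal ports, and let $P$ and $R$ be the same ports with the devices weighted by $1+\cos(y/\lambda)$. Three of the four transfer functions equal one. The fourth exceeds one by the transmission of the cosine mode, which for large $\ell$ is proportional to $e^{-\kappa\ell}$, with $D\kappa^2+U\kappa=D/\lambda^2$ and $\kappa>0$. As $U\lambda/D\to\infty$, we have $\kappa\xi\to1$.

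We can now treat the composite column. Write it as $P\Sigma R$ with $\Sigma=M_FIM_C$. Here $M_F$ and $M_C$ are buffers of length at least $\ell$ in the two materials, $\xi$ is the larger of their mixing lengths, and the zone $I$ contains the interface. The structure of $I$ is arbitrary. Apply \eqref{eq:ex} to $M_F$, with downstream pieces $IM_CR$ and $\circ$. Apply it again to $M_C$, with upstream pieces $P'M_FI$ and $\circ$. Eliminating $T(P'\Sigma R)$ and using $|T|\le b$, we find
\begin{align}
&T(P\Sigma R)\,T(P'M_F\circ)\,T(\circ M_CR')\nonumber\\
&\;=T(P'\Sigma R')\,T(PM_F\circ)\,T(\circ M_CR)+\bigO(e^{-\ell/\xi}).\label{eq:master}
\end{align}
The choice $P'=R'=\circ$ gives the interface law
\begin{align}
T(P\Sigma R)&\simeq T(PM_F\circ)\,\Gamma(s)\,T(\circ M_CR),\nonumber\\
\Gamma(s)&=\frac{T(\circ\Sigma\circ)}{T(\circ M_F\circ)\,T(\circ M_C\circ)},\label{eq:law}
\end{align}
whose error is $\bigO(e^{-\ell/\xi})$ divided by the modulus of the denominator of $\Gamma$. The flux delivered by the first layer is thus filtered by $\Gamma$ and fed to the second. The filter does not involve the end pieces. By \eqref{eq:rec}, {\em it is exactly the same for both directions of a reversible flow}. If there is no backflow through the cuts, the mean residence time of each cut column is its pore volume over $Q$~\cite{danckwerts}. Then $\Gamma(0)=1$ and $-\Gamma'(0)=|I|/Q$, so the mean delay at the interface is fixed by its pore volume alone.

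Equation~\eqref{eq:master} also locates the asymmetry. Suppose that the flow in $\Sigma$ is exactly reversed between the two runs. The end pieces may change arbitrarily, and their flow need not be reversible. The F$\to$C run has $T_\to=T(P\Sigma R)$. By \eqref{eq:rec}, the C$\to$F run has $T_\gets=T(P'\Sigma R')$, where $P'$ and $R'$ are its end pieces with the flow reversed and the roles of the devices exchanged. Therefore,
\begin{equation}\label{eq:ends}
T_\to\,T^F_{\rm out}\,T^C_{\rm in}=T_\gets\,T^F_{\rm in}\,T^C_{\rm out}+\bigO(e^{-\ell/\xi}).
\end{equation}
Here $T^F_{\rm in}=T(PM_F\circ)$ is the response of the fine buffer alone when it is fed by the actual injector. Likewise, $T^F_{\rm out}=T(P'M_F\circ)$ is its response when it is run backwards and read by the actual detector. The coarse factors are $T^C_{\rm in}=T(\circ M_CR')$ and $T^C_{\rm out}=T(\circ M_CR)$. {\em The interface has dropped out of the relation between the two BTCs.}

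This carries over to arrival-time statistics. The two products in \eqref{eq:ends} are transforms of non-negative curves. Let $\delta(\omega)$ be their difference at $s=i\omega$. Then $|\delta^{(2j)}|$ is bounded by the sum of their $2j$-th moments. The Landau-Kolmogorov inequality on the line, $\|\delta^{(j)}\|_\infty^2\le C_j\|\delta\|_\infty\|\delta^{(2j)}\|_\infty$, shows that their $j$-th moments agree to order $e^{-\ell/2\xi}$. Cumulants add under convolution, so those of the normalized curves satisfy
\begin{align}
\kappa_j^\gets-\kappa_j^\to={}&(\kappa^C_{j,\rm in}-\kappa^C_{j,\rm out})-(\kappa^F_{j,\rm in}-\kappa^F_{j,\rm out})\nonumber\\
&+\bigO(e^{-\ell/2\xi}).\label{eq:cum}
\end{align}
The prefactor now depends also on $j$, and on the masses and first $2j$ moments of the six curves.

The end factors involve only the geometry and velocity in the end pieces and buffers. In Stokes flow, that velocity is itself insensitive to the interface, by the classical decay estimate~\cite{horgan}. Indeed, let two columns with the same port velocities share an end piece, its buffer, and $n$ further uniformly Lipschitz slabs. The difference $\delta u$ of their velocities carries no net flux, so the mean pressure in a slab drops out when the Stokes equation is tested with $(1-\eta_k)\delta u$. The Ne\v{c}as and Friedrichs inequalities then give $e_{k-1}\le K'(e_k-e_{k-1})$ for the viscous dissipation of $\delta u$. Its $H^1$ norm on the end piece and buffer thus decays geometrically with $n$. By the Sobolev and trace inequalities, $B$ and the ideal devices are Lipschitz functions of $u$ in that norm, and so are the end factors.

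The ends alone can produce the two features reported in~\cite{berkowitz}. Take a column $0<x<L$ of pore volume $V$, made entirely of slabs obeying $(i)$--$(iii)$. Fluid enters only at $x=0$ and leaves only at $x=L$. Let the tracer initially fill the pore space $Z$ in $x<w$ uniformly, and let it be read by the ideal collector. The reversed-flow solution with source $Qq$ expands as $1-sa+s^2a_2+\dots$, where, at $s=0$,
\begin{equation*}
B(\psi,a)=\int_\Omega\psi,\qquad B(\psi,a_2)=\int_\Omega\psi a .
\end{equation*}
The field $a$ is the mean time to exit~\cite{cornaton}. By \eqref{eq:rec}, the mean arrival time $\bar t$ is its average $\langle a\rangle_Z$.

Let $A(x)$ be the pore volume downstream of $x$ divided by $Q$, and put $\chi=a-A$. Test functions $\psi(x)$ with $\psi(0)=0$ show that the integral of $u_xa+D\partial_xa$ over almost every cross-section is $QA(x)$. Equivalently,
\begin{equation}\label{eq:zero}
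\int_{\{x\}}(u_x\chi+D\partial_xa)=0 .
\end{equation}
The choice $\psi=1$ recovers the classical moments for an ideal feed: the mean is $V/Q$ and the second moment is $2Q^{-1}\int a$. Since $\int A=V^2/2Q$, the variance is $2Q^{-1}\int\chi$.

Now take $\psi=\rho(x)\chi$, with $\rho\ge0$ Lipschitz, and integrate the advective term by parts, using $\chi=a$ at the outlet. The terms containing $A'$ cancel by \eqref{eq:zero}, leaving
\begin{align}
\int_\Omega\rho\chi={}&D\int_\Omega\rho|\nabla a|^2+\frac12\int_{\partial\Omega}\rho|u_n|\chi^2\nonumber\\
&+\int_\Omega\rho'\Big(D\chi\,\partial_xa+\frac{u_x}{2}\chi^2\Big).\label{eq:id}
\end{align}
To bound the last two terms, integrate \eqref{eq:zero} over a slab. This shows that the mean of $a$ on $S_k$ differs from the $x$-average of $A$ by $\bigO(\|\nabla a\|_{L^2(S_k)})$. As $A$ varies by at most $h/v_0$ there, we get $\|\chi\|_{L^2(S_k)}\lesssim1+\|\nabla a\|_{L^2(S_k)}$. Choose $\rho=e^{-|x-x_0|/\zeta}$ with $\zeta\ge h$, and put $X=\int\rho|\nabla a|^2$ and $Y=\int\rho\lesssim\zeta$. Equation~\eqref{eq:id} gives
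\begin{equation*}
X+\int_{\partial\Omega}\rho|u_n|\chi^2\lesssim\sqrt{Y(X+Y)}+\frac{X+Y}{\zeta}.
\end{equation*}
For a fixed, sufficiently large $\zeta$, the left side is therefore $\bigO(1)$. Since $x_0$ is arbitrary, $\chi$ and $\nabla a$ are bounded in $L^2$ on every slab, and the port terms are bounded, uniformly in $L$.

With $\rho=1$, Eq.~\eqref{eq:id} shows that the variance for an ideal feed is $2DQ^{-1}\int|\nabla a|^2+\bigO(1)$. The portion $Z$, with mean pore velocity $v=Qw/|Z|$, contributes $2\alpha_Zw/v^2$ to it, where $\alpha_Z=vD\langle|\nabla a|^2\rangle_Z$. This is the usual moment definition of the dispersivity, in a form that matches Brenner's formula for periodic media~\cite{brenner80}. Finally, let $\rho$ equal one on $Z$ and fall to zero over a distance $h$. Equation~\eqref{eq:id} gives $\int_Z\chi=D\int_Z|\nabla a|^2+\bigO(1)$. Since $\langle A\rangle_Z=(V-|Z|/2)/Q$, we conclude that
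\begin{equation*}
\bar t=\frac{V-|Z|/2}{Q}+\frac{\alpha_Z}{v}+\bigO(1/w).
\end{equation*}
For plugs of equal length and pore volume in the two materials, with dispersivities $\alpha_F$ and $\alpha_C$, the delay is
\begin{equation}\label{eq:delay}
\bar t_{C\to F}-\bar t_{F\to C}=\frac{\alpha_C-\alpha_F}{v}+\bigO(1/w).
\end{equation}
The shift $\alpha/v$ between resident and flux injection is familiar from the Fickian model~\cite{kreft}. Here it is obtained without assuming that model. For $\alpha_C>\alpha_F$, the C$\to$F curve is late, and at fixed dispersivities the leading delay decreases as $1/v$. In Stokes flow, Eq.~\eqref{eq:rec} shows that the sign is reversed if the feed is ideal and the detector averages the resident concentration over the last portion of the column.

These results can be tested against rectification. By \eqref{eq:cum}, grading the interface, or inserting another material between the buffers, leaves the difference between the cumulants of the two BTCs unchanged to exponential accuracy. Giving both ends the same packing and devices removes that difference, however asymmetric the interior. Both tests need $\ell\gg\xi$, and hence narrow columns. For example, $h=\lambda=1$\,mm, $U=50\,\mu$m/s, $v_0=\sigma=10\,\mu$m/s and $D=2\times10^{-9}$\,m$^2$/s give $\xi\approx4$\,cm. We do not claim that the columns of~\cite{berkowitz} were in this regime, or that their injection was a plug. Equation~\eqref{eq:rec}, however, holds at any length. Either the ends in those experiments were not matched under reversal, or an effect outside passive transport in creeping flow, such as buoyancy, was present. Our analysis does not decide between the two.

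When diffusion dominates, $\xi$ grows as $D/v_0$. A layer of fixed length then no longer shields the ends from the interface, which is consistent with the zero-drift ordering of first-passage times in~\cite{app1,app2}. In \eqref{eq:delay}, $\alpha/v$ is the effective diffusivity divided by $v^2$. The delay thus changes sign if the fine material is the more diffusive one, an inversion also anticipated in~\cite{cortis}.

Finally, linear trapping replaces $s$ in \eqref{eq:B} by a function $\Lambda$ of position and $s$. Examples are $\Lambda=s+\sum_i\beta_ik_is/(s+k_i)$ with $\beta_i,k_i\ge0$ for multirate mass transfer, and $\Lambda\propto s^\beta$ with $0<\beta<1$ for power-law waiting times. Suppose that $\Lambda$ is bounded in space for each $s$, and that $\re\Lambda\ge0$. The corresponding term is then symmetric, cancels in $J_k$, and adds a non-negative amount to $E$. No other property of it was used in proving \eqref{eq:rec}, \eqref{eq:ex}, \eqref{eq:law} and \eqref{eq:ends}. These relations therefore hold with the same $\xi$, even when the mean arrival time is infinite.

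\end{document}
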